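\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.25in,vmargin=1in]{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\PAut}{PAut}
\DeclareMathOperator{\POut}{POut}
\DeclareMathOperator{\HOut}{HOut}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\PSA}{\mathrm{P\Sigma A}}
\newcommand{\PSO}{\mathrm{P\Sigma O}}
\newcommand{\pia}{\Pi\mathrm{A}}

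\title{Wedge points, periods and the Dehn functions of loop braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The loop braid group is the group of motions of an $n$-component unlink in $\R^3$. We show that its Dehn function is quadratic for $n=3$ and exponential for $n\geq 4$. In particular, for $n\geq 4$ it is neither automatic nor CAT(0). The automorphism group of the universal Coxeter group of rank $n\geq4$ also has exponential Dehn function, as do the hyperelliptic and palindromic automorphism groups of $F_n$. The lower bound holds for outer automorphism groups of all but the smallest free products. We obtain it by following two wedge points of a graph through the Jacobian of the block to which they are attached.
\end{abstract}

\section{Introduction}

The subject of this paper is the McCool group $\PSA_n$, which consists of the automorphisms of the free group $F_n$ that send each member of a fixed basis to a conjugate of itself \cite{McC86}. It has finite index in the \emph{loop braid group}, the group of motions of $n$ unknotted, unlinked circles in $\R^3$ \cite{Gol81}. We write $\PSO_n$ for its image in $\Out(F_n)$.

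The McCool group contains the pure braid group and is contained in $\Aut(F_n)$, and these two groups have very different geometry. Braid groups are automatic \cite{ECH92}, so they satisfy a quadratic isoperimetric inequality. For $n\geq3$, the Dehn functions of $\Aut(F_n)$ and $\Out(F_n)$ are exponential, by work of Hatcher--Vogtmann \cite{HV96}, Bridson--Vogtmann \cite{BV95,BV12} and Handel--Mosher \cite{HM13}. It is a long-standing question whether $\PSA_n$ is automatic; see Guti\'errez--Krsti\'c \cite{GK98}, who found a regular normal form for it, and Brady--McCammond--Meier--Miller \cite{BMMM01}. Our first theorem determines its Dehn function in every rank.

\begin{maintheorem}\label{loop}
The Dehn function of $\PSA_n$, and hence of the loop braid group, is linear for $n=2$, quadratic for $n=3$ and exponential for $n\geq 4$.
\end{maintheorem}

Automatic groups and CAT(0) groups have at most quadratic Dehn function, so for $n\geq4$ the loop braid group is neither. To our knowledge, no superquadratic lower bound was known in any rank. The group $\PSA_3$ is an extension of one free group of rank 3 by another, and so is not covered by the theorem of Bridson--Groves on free-by-cyclic groups \cite{BG10}.

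A parallel question concerns the universal Coxeter group $W_n$, the free product of $n$ copies of $\Z/2$. Piggott--Ruane--Walsh proved that $\Aut(W_3)\cong\Aut(F_2)$ is a CAT(0) group \cite{PRW10}. In higher rank, Cunningham \cite{Cun15} and Lyman \cite{Lym23} ruled out natural CAT(0) metrics on the standard complexes on which $\Out(W_n)$ acts, which leaves open whether the groups themselves are CAT(0). Two close relatives of $\Out(W_{n+1})$ are the hyperelliptic automorphism group $\HOut(F_n)$ and the palindromic automorphism group $\pia_n$. These are the centralizers, in $\Out(F_n)$ and $\Aut(F_n)$ respectively, of the involution $\iota$ that inverts a basis.

\begin{maintheorem}\label{cox}
For $n\geq 4$, the groups $\Aut(W_n)$, $\Out(W_{n+1})$, $\PSO_{n+1}$, $\HOut(F_n)$ and $\pia_n$ have exponential Dehn function. In particular, $\Aut(W_n)$ is a CAT(0) group if and only if $n\leq 3$.
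\end{maintheorem}

The lower bounds in both theorems come from a construction for general free products. Let $G=A_1*\dots*A_k*F_r$, where the $A_i$ are non-trivial, finitely generated groups. Let $\cA$ be the set of conjugates of the $A_i$, and $\Out(G,\cA)$ the subgroup of $\Out(G)$ that preserves $\cA$. Let $\PAut(G)$ be the group of automorphisms that restrict on each $A_i$ to conjugation by an element of $G$, and $\POut(G)$ its image in $\Out(G)$.

\begin{maintheorem}\label{general}
Suppose that $2k+3r\geq 9$. Then every finitely presented group $\Gamma$ with $\POut(G)\leq\Gamma\leq\Out(G,\cA)$ has at least exponential Dehn function.
\end{maintheorem}

If the decomposition is a Grushko decomposition, this applies to $\Out(G)$ whenever that group is finitely presented. The case $k=0$ is the known lower bound for $\Out(F_r)$.

The proof is phrased in the language of Bregman and Fullarton's analysis of the period mapping on outer space \cite{BF16}. They cut a graph into blocks along its separating vertices. The period mapping records the homology of the blocks and forgets the wedge points, and the motions of these points within a fiber are exactly the groups generated by partial conjugations, such as $\PSO_n$. We keep both pieces of data. We single out a block whose Jacobian, suitably twisted, is a plane, and record the positions $P$ and $Q$ of two wedge points in that plane. Changes of marking preserve area, so the integral of $\det(P,dQ)$ around a relator is uniformly bounded. Around certain short loops it is exponentially large.

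We borrow two ingredients. The short loops are modeled on those used by Thurston for $\mathrm{SL}_3(\Z)$ \cite{ECH92} and by Bridson--Vogtmann for $\Out(F_3)$ \cite{BV95}. Passing to the minimal subtree of a subgroup, in order to compare ranks, is the method of \cite{HM13,BV12}.

We do not determine the Dehn functions of $\PSO_4$ and $\Out(W_4)$, or decide whether $\PSA_3$ is automatic or CAT(0).

\textbf{Outline of paper.} Section 2 recalls the trees on which a free product acts and relates the groups of Theorem~\ref{cox} to one another. In Section 3 we construct the twisted Jacobian, and in Section 4 we use it to prove Theorem~\ref{general}. Section 5 gives an exponential upper bound by a folding argument, which finishes Theorem~\ref{cox}. In Section 6 we prove a quadratic bound for $\PSA_3$, which finishes Theorem~\ref{loop}.

\textbf{Conventions.} We compose maps from right to left, and write $[g,h]=ghg^{-1}h^{-1}$ and $\ad(h)(g)=hgh^{-1}$. Dehn functions are taken up to the usual equivalence. They are unchanged on passing to a subgroup of finite index or to a quotient by a finite normal subgroup, and they do not increase on passing to a retract.

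\section{Free products and their trees}

In this section we collect the facts about $G=A_1*\dots*A_k*F_r$ that we need.

\subsection{Partial conjugations}

Let $g$ lie in the subgroup generated by the factors other than $A_i$. The \emph{partial conjugation} $\chi_{i,g}$ conjugates $A_i$ by $g$ and fixes the other factors. If $r=0$ and each $A_j=\langle x_j\rangle$ is cyclic, then $\PAut(G)$ is generated by the $\chi_{i,x_j}$ with $i\neq j$ \cite{McC86,MM96}. Regarding $F_n$ as a free product of $k=n$ infinite cyclic groups, we have $\PAut(F_n)=\PSA_n$ and $\POut(F_n)=\PSO_n$. The group $\PAut(W_n)$ has index $n!$ in $\Aut(W_n)$.

\begin{lemma}\label{retract}
Extension by the identity embeds $\PAut(G)$ as a retract of $\POut(G*\Z/2)$.
\end{lemma}

\begin{proof}
Let $s$ generate the new factor. A class in $\POut(G*\Z/2)$ has a representative fixing $s$, which is unique up to conjugation by $s$. Killing $s$ then gives a well-defined member of $\PAut(G)$. This homomorphism is a left inverse to extension by the identity.
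\end{proof}

Write $W_{n+1}=F_n\rtimes\langle\iota\rangle$, with $n\geq2$. Restriction to $F_n$ identifies $\Aut(W_{n+1})$ with the preimage of $\HOut(F_n)$ in $\Aut(F_n)$; see \cite[Section 6.3]{BF16}, where this is deduced from work of Krsti\'c and Jensen--McCammond--Meier. There are three consequences. The group $\HOut(F_n)$ maps onto $\Out(W_{n+1})$ with kernel of order 2. The group $\pia_n$, which is the stabilizer of $\iota\in W_{n+1}$, embeds in $\HOut(F_n)$ with index $n+1$. Finally, as $[\iota]$ is central in $\Out(F_2)$, every automorphism of $F_2$ extends uniquely to $W_3$.

\subsection{Trees and collapses}

By a \emph{$G$-tree} we mean a simplicial tree with a minimal action of $G$ without inversions, whose edge stabilizers are trivial and whose non-trivial vertex stabilizers are exactly the members of $\cA$. We ignore subdivisions of edges, which affect nothing below. A \emph{collapse} is an equivariant map of $G$-trees that contracts each component of an invariant subforest to a point. We use the following consequence of the contractibility of the outer space of a free product.

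\begin{theorem}[Guirardel--Levitt \cite{GL07}]\label{connected}
Any two $G$-trees are joined by a finite sequence of collapses and their inverses.
\end{theorem}

The group $\Out(G,\cA)$ acts on isomorphism classes of $G$-trees, preserving collapses: $\gamma T$ is the tree $T$ on which $\gamma(g)$ acts as $g$ did. Let $T_0$ be the Bass--Serre tree of the graph of groups that has a central vertex with trivial group, an edge from it to a vertex with group $A_i$ for each $i$, and a loop at it for each basis element of $F_r$. Let $o\in T_0$ be the base lift of the central vertex.

\section{A twisted Jacobian}

We now describe the blocks to be used, and attach an affine map of $\C^2$ to a block with a chosen wedge point.

\subsection{An action on the plane}

Let $J=C_1*C_2*C_3$, where each $C_i=\langle c_i\rangle$ is a non-trivial cyclic group. Choose roots of unity $\zeta_i\neq1$ such that $c_i\mapsto\zeta_i$ defines a character of $J$. Let $z_1,z_2$ be the standard basis of $\C^2$ and let $z_3=0$. We let $J$ act on $\C^2$ by
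\[ c_i\cdot z=\zeta_i z+(1-\zeta_i)z_i, \]
so that $c_i$ is a homothety with center $z_i$. The linear part of each element of $J$ is a scalar of modulus 1.

Suppose that $\psi\in\Aut(J)$ preserves the character. Then $\psi(c_i)$ is also a homothety of ratio $\zeta_i$. Let $\hat\psi$ be the affine map taking each $z_i$ to the center of $\psi(c_i)$. It is the unique affine map satisfying
\[ \hat\psi(h\cdot z)=\psi(h)\cdot\hat\psi(z)\qquad\text{for all } h\in J,\ z\in\C^2. \]
Hence $\psi\mapsto\hat\psi$ is a homomorphism, and it takes $\ad(h)$ to the action of $h$. The map $\hat\chi_{i,g}$ sends $z_i$ to $g\cdot z_i$ and fixes the other two centers.

We consider two kinds of group $H$.
\begin{itemize}
\item[(I)] $H=J$. Here $\hat\psi$ is defined for all $\psi\in\PAut(H)$. Its linear part has determinant of modulus 1, since that of $\hat\chi_{i,c_j}$ has determinant $\zeta_j$.
\item[(II)] $H=F_2$, regarded as the subgroup of words of even length in $J=W_3$. Every $\psi\in\Aut(H)$ extends to $J$, so $\hat\psi$ is defined. The group $H$ acts by the translations in $2\Z^2$. The linear part of $\hat\psi$ preserves this lattice, so it has determinant $\pm1$.
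\end{itemize}

\begin{lemma}\label{phi}
There are a product $\phi$ of partial conjugations of $J$ and an element $u\in[J,J]$ with the following properties. The map $L=\hat\phi$ is linear, with eigenvalues $\lambda^{\pm1}$ where $|\lambda|>1$. The element $u$ acts as translation by a non-zero vector $\tau$ that is not an eigenvector of $L$.
\end{lemma}

\begin{proof}
For $i=1,2$, the commutator $u_i=[c_i,c_3]$ acts as translation by $\kappa_iz_i$, where $\kappa_i=(1-\zeta_i)(1-\zeta_3)\neq0$. Put $\phi=\chi_{2,u_1}^{\,s}\chi_{1,u_2}$. Then $\hat\phi$ fixes $0$ and has matrix
\[ L=\begin{pmatrix}1&s\kappa_1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ \kappa_2&1\end{pmatrix}. \]
Its determinant is 1, and its trace $2+s\kappa_1\kappa_2$ has modulus greater than 2 for large $s$. Its lower left entry is non-zero, so we may take $u=u_1$.
\end{proof}

\subsection{Adapted automorphisms}

Let $S$ be an $H$-tree and $p$ a vertex of $S$. In case (I) we use the decomposition $C_1*C_2*C_3$, and in case (II) we require the action to be free.

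\textbf{Case (I).} Call a vertex \emph{special} if it has non-trivial stabilizer. The quotient $S/H$ is a finite tree with three special vertices, and all its leaves are special. It is therefore a tripod or a segment. A \emph{lift} is a subtree of $S$ that maps isomorphically onto $S/H$. The special vertices of a lift have stabilizers $h_iC_ih_i^{-1}$, and by Bass--Serre theory $c_i\mapsto h_ic_ih_i^{-1}$ is an automorphism of $H$. We say that it is \emph{adapted} to $(S,p)$ if the lift contains $p$.

\textbf{Case (II).} The vertex $p$ identifies $H$ with the fundamental group of the graph $S/H$, based at the image of $p$. A spanning tree of this graph, together with an order and orientation of the two remaining edges, gives a basis of $H$. An automorphism is \emph{adapted} to $(S,p)$ if it takes the standard basis to a basis of this form.

In both cases, if $\psi$ is adapted to $(S,p)$ and $h\in H$, then $\ad(h)\psi$ is adapted to $(S,hp)$.

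\begin{lemma}\label{adapted}
There is a finite set $\cF$ of affine maps of $\C^2$ such that the following hold for every $H$-tree $S$.
\begin{enumerate}
\item For any vertices $p_1,p_2$ of $S$, there are automorphisms adapted to $(S,p_1)$ and $(S,p_2)$ that differ by an inner automorphism.
\item If $\psi$ and $\psi'$ are both adapted to $(S,p)$, then $\hat\psi^{-1}\hat\psi'\in\cF$.
\item If $f:S\to S'$ is a collapse, then some automorphism is adapted to both $(S,p)$ and $(S',f(p))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider case (I). The translates of a lift cover $S$, which gives (1). A collapse takes a lift to a lift with the same stabilizers, which gives (3).

For (2), let $D$ and $D'$ be distinct lifts containing $p$, and let $\psi$ come from $D$. At a common vertex that is not special they have the same edges. So there are a special vertex $v\in D\cap D'$, with stabilizer $\psi(C_j)$ say, and an edge $e$ of $D$ at $v$ that is not in $D'$. Then $\psi(c_j^m)e$ lies in $D'$ for some $m$. Replace the branch of $D$ at $v$ that contains $e$ by its translate under $\psi(c_j^m)$. The result is a lift that has strictly more in common with $D'$. Its automorphism is $\psi$, multiplied on the right by at most two partial conjugations $\chi_{i,c_j^m}$. The special vertices and the branch point cut $S/H$ into at most three arcs, and each step gains a whole arc, so we reach $D'$ in at most three steps. As $\zeta_j$ is a root of unity, there are only finitely many maps $\hat\chi_{i,c_j^m}$. This proves (2).

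In case (II), the bases that one spanning tree gives at $p_1$ and at $p_2$ are conjugate, which is (1). A loop in the basis given by one spanning tree crosses each edge at most twice, so it has length at most 4 in the basis given by another. This leaves finitely many possibilities for $\psi^{-1}\psi'$, which is (2). For (3), choose a spanning tree that contains the collapsed forest.
\end{proof}

\begin{remark}
In case (II), the linear part of $\hat\psi$ is a homology marking of the graph $S/H$, so it is the datum from which the period mapping of \cite{BF16} is computed. The point $\hat\psi(0)$ is, up to an error bounded in terms of that marking, the position of $p$ in the universal cover of the Jacobian. The hyperelliptic involution supplies the origin. Case (I) is the same construction with twisted coefficients.
\end{remark}

\section{The exponential lower bound}

In this section we prove Theorem~\ref{general}. We extract a block and two wedge points from every $G$-tree, and then integrate.

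\subsection{The block and its wedge points}

The inequality $2k+3r\geq9$ says that $k\geq5$, or $k\geq3$ and $r\geq1$, or $k\geq2$ and $r\geq2$, or $r\geq3$. In each case we can group the factors, splitting $F_r$ along a basis, as $G=G_0*G_1*G_2$, where:
\begin{itemize}
\item $G_0$ is $A_1*A_2*A_3$, or is generated by two basis elements of $F_r$;
\item $G_1$ is the free product $B_1*B_2$ of two of the $A_i$, or is generated by one basis element $t$ of $F_r$.
\end{itemize}
If $G_0=A_1*A_2*A_3$, choose non-trivial elements $c_i\in A_i$ and let $H=\langle c_1,c_2,c_3\rangle$. This is case (I). Otherwise let $H=G_0$, which is case (II).

For a $G$-tree $T$, let $S(T)$ be the minimal $H$-invariant subtree. If $G_1=B_1*B_2$, let $\xi_i(T)$ be the vertex fixed by $B_i$. If $G_1=\langle t\rangle$, let $\xi_1(T)$ and $\xi_2(T)$ be the attracting and repelling ends of $t$. These are not ends of $S(T)$. Otherwise, since $S(T)$ has finitely many $H$-orbits of edges and edge stabilizers are trivial, some non-zero power of $t$ would lie in $H$. In either case, the \emph{wedge point} $p_i(T)$ is the vertex of $S(T)$ nearest to $\xi_i(T)$.

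\begin{lemma}\label{natural}
The tree $S(T)$ is an $H$-tree. A collapse $f:T\to T'$ restricts to a collapse $S(T)\to S(T')$ that takes $p_i(T)$ to $p_i(T')$.
\end{lemma}

\begin{proof}
In case (II), $H$ meets every member of $\cA$ trivially, so it acts freely. In case (I), normal forms show that $H\cap A_i=C_i$, and that an element of $H$ lying in a member of $\cA$ is conjugate in $H$ into some $C_i$. A non-trivial element fixes at most one vertex of $T$, and for an element of $H$ that vertex lies in $S(T)$. So the non-trivial vertex stabilizers of $S(T)$ are the conjugates of the $C_i$.

Images and preimages of subtrees under $f$ are subtrees, so $f(S(T))=S(T')$. The map $f$ is injective on the edges that it does not contract. It therefore takes the arc or ray from $p_i(T)$ to $\xi_i(T)$ to one that leads from $f(p_i(T))$ to $\xi_i(T')$ and has no edge in $S(T')$.
\end{proof}

\subsection{Three automorphisms}

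Let $\phi$ and $u$ be as in Lemma~\ref{phi}, and note that $u\in H$ in both cases. We extend $\phi|_H$ to $G$. In case (I) we use the same product of partial conjugations, now of the factors $A_i$. In case (II) we extend by the identity on $G_1*G_2$.

Say that an automorphism of $G$ has \emph{twists} $(g_1,g_2)\in H\times H$ if it conjugates each $B_i$ by $g_i$, or, when $G_1=\langle t\rangle$, if it sends $t$ to $g_1tg_2^{-1}$. Let $\alpha$ and $\beta$ be the automorphisms that fix $G_0*G_2$ pointwise and have twists $(u^{-1},1)$ and $(1,u^{-1})$. Let $\Lambda=\langle\phi,\alpha,\beta\rangle\leq\PAut(G)$.

Each $\gamma\in\Lambda$ restricts on $H$ to a power of $\phi$ and has some twists $(g_1,g_2)$. Put
\[ \psi_i(\gamma)=\ad(g_i)^{-1}\circ\gamma|_H\in\Aut(H). \]
If $\gamma'$ has twists $g_i'$, then $\gamma\gamma'$ has twists $\gamma(g_i')g_i$. It follows that $\psi_1$ and $\psi_2$ are homomorphisms.

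The group $\Lambda$ injects into $\Out(G)$. Indeed, $H$ is its own normalizer, since it acts transitively on the vertices of $S(T_0)$ in the free orbit $Go$. So an inner automorphism in $\Lambda$ has the form $\ad(h)$ with $h\in H$. No non-zero power of $L$ is a scalar, so $\ad(h)$ is the identity on $H$, and $h=1$.

\begin{lemma}\label{model}
For $\gamma\in\Lambda$, the automorphism $\psi_i(\gamma)$ is adapted to $(S(\gamma T_0),p_i(\gamma T_0))$.
\end{lemma}

\begin{proof}
As $\gamma(H)=H$, the subtree $S=S(\gamma T_0)$ is the same subset as $S(T_0)$. The identity is adapted to $(S(T_0),o)$, so $\gamma|_H$ is adapted to $(S,o)$. It remains to see that $p_i=g_i^{-1}o$ in $\gamma T_0$.

If $G_1=B_1*B_2$, an edge outside $S$ joins $o$ to the vertex fixed by $g_iB_ig_i^{-1}$, and we translate it by $g_i^{-1}$. If $G_1=\langle t\rangle$, an edge outside every translate of $S$ joins $o$ to $g_1tg_2^{-1}o$. Its translate by $g_1^{-1}$ joins $g_1^{-1}o\in S$ to $tg_2^{-1}o\in tS$. So the axis of $t$ enters $S$ at $g_2^{-1}o$ and leaves it at $g_1^{-1}o$.
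\end{proof}

\subsection{The area integral}

The next proposition contains Theorem~\ref{general}.

\begin{proposition}\label{lower}
Every finitely presented group $\Gamma$ with $\Lambda\leq\Gamma\leq\Out(G,\cA)$ has at least exponential Dehn function.
\end{proposition}

\begin{proof}
Fix a finite presentation of $\Gamma$ whose generators include $\phi$, $\alpha$ and $\beta$. For each $\gamma\in\Gamma$, use Lemma~\ref{adapted}(1) to choose automorphisms $\psi_1(\gamma)$ and $\psi_2(\gamma)$ that differ by an inner automorphism, with $\psi_i(\gamma)$ adapted to $(S(\gamma T_0),p_i(\gamma T_0))$. On $\Lambda$ we keep the choice made above, as Lemma~\ref{model} allows. Let $R_i(\gamma)$ be the affine map associated to $\psi_i(\gamma)$. The linear parts of $R_1(\gamma)$ and $R_2(\gamma)$ have the form $M$ and $\zeta M$, where $|\zeta|=|\det M|=1$.

By Theorem~\ref{connected}, there is a number $d$ such that, for each generator or inverse generator $s$, at most $d$ collapses and inverse collapses join $T_0$ to $sT_0$. The same then holds for $\gamma T_0$ and $\gamma sT_0$. By Lemma~\ref{natural} and Lemma~\ref{adapted}(2) and (3),
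\begin{equation}\label{finite}
R_i(\gamma)^{-1}R_i(\gamma s)\ \text{ is a product of at most $d+1$ members of $\cF$.}
\end{equation}

Map the Cayley graph of $\Gamma$ to $\C^2\times\C^2$ by sending $\gamma$ to
\[ (P,Q)=\big(R_1(\gamma)(0),\,R_2(\gamma)(0)\big) \]
and each edge to a straight segment. For a loop $w$ in the Cayley graph, set
\[ I(w)=\oint_w\det(P,dQ). \]
Applying $R_1(\gamma)^{-1}\times R_2(\gamma)^{-1}$ to a closed polygon divides this integral by $\zeta\det M$, and so preserves its modulus. If $w$ is a defining relator based at $\gamma$, then by \eqref{finite} the resulting polygon is one of finitely many. Hence there is a constant $K$ such that $|I(w)|\leq K$ for all such $w$. Summing over the cells of a van Kampen diagram gives
\begin{equation}\label{stokes}
|I(w)|\leq K\cdot\mathrm{Area}(w)
\end{equation}
for every loop $w$.

Now consider the word
\[ w_m=[\phi^m\alpha\phi^{-m},\ \phi^{-m}\beta\phi^m], \]
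which has length at most $8m+4$. The two entries fix $G_0*G_2$ pointwise and have twists $(\phi^m(u)^{-1},1)$ and $(1,\phi^{-m}(u)^{-1})$. They commute, so $w_m$ is a loop, which we base at the identity.

On $\Lambda$ the $R_i$ are homomorphisms. We have $R_1(\phi)=R_2(\phi)=L$, the maps $R_1(\alpha)$ and $R_2(\beta)$ are translation by $\tau$, and $R_2(\alpha)$ and $R_1(\beta)$ are the identity. Since $L$ fixes $0$, the edges labelled $\phi^{\pm1}$ map to points. The image of $w_m$ is therefore the parallelogram
\[ (0,0)\to(a,0)\to(a,b)\to(0,b)\to(0,0),\qquad a=L^m\tau,\quad b=L^{-m}\tau. \]
Write $\tau=\tau_++\tau_-$ as a sum of eigenvectors with eigenvalues $\lambda^{\pm1}$. Both are non-zero, and
\[ I(w_m)=\det(a,b)=(\lambda^{2m}-\lambda^{-2m})\det(\tau_+,\tau_-). \]
By \eqref{stokes}, the area of $w_m$ grows exponentially with $m$.
\end{proof}

\begin{remark}
By \cite[Theorem 5.1]{BF16}, each component of a fiber of the period mapping has fundamental group generated by the partial conjugations of some splitting $F_{\ell_1}*\dots*F_{\ell_k}$. It is remarked there that the simplicial metric on the component is not locally CAT(0) when $k\geq4$. Proposition~\ref{lower} shows that for $k\geq5$ the fundamental group is not a CAT(0) group at all.
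\end{remark}

\section{The exponential upper bound}

In this section $G=\langle x_1\rangle*\dots*\langle x_n\rangle$, where each $x_i$ has order 2 or infinite order. We fill loops in $\POut(G)$ using a version of Stallings' folds \cite{Sta83}.

For $x=x_j^{\pm1}$ and a set $B\subseteq\{1,\dots,n\}\setminus\{j\}$, let $\chi_{B,x}$ be the product of the $\chi_{i,x}$ with $i\in B$. Let $\mathcal{S}$ be the set of outer classes of these automorphisms. It is a finite generating set of $\POut(G)$.

\subsection{Labelled trees}

A \emph{labelled tree} is a finite tree $D$ with marked vertices $v_1,\dots,v_n$, not necessarily distinct, in which each oriented edge carries a label $x_i^{\pm1}\in G$ and the reversed edge carries the inverse label. Choose a base vertex, and let $g_i\in G$ be the label of the arc from it to $v_i$. Let $\theta_D$ be the endomorphism $x_i\mapsto g_ix_ig_i^{-1}$. We only consider trees for which $\theta_D$ is an automorphism. Its class $[D]\in\POut(G)$ does not depend on the base vertex.

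There are two \emph{moves}, each of which lowers the number of edges by one.
\begin{itemize}
\item A \emph{fold} identifies two distinct edges with the same initial vertex and the same label. It does not change $[D]$.
\item An \emph{absorption} contracts an edge $e$ that starts at some $v_j$ and has label $x=x_j^{\pm1}$. Let $D'$ be the result, and let $B$ be the set of $i$ for which the arc from $v_j$ to $v_i$ begins with $e$. Taking $v_j$ as base vertex, we find that $\theta_D=\theta_{D'}\chi_{B,x}$.
\end{itemize}

\begin{lemma}\label{diamond}
If $D_1$ and $D_2$ are each obtained from $D$ by at most one move, then some labelled tree is obtained from each of $D_1$ and $D_2$ by at most one move.
\end{lemma}

\begin{proof}
We may assume that two different moves are made. Suppose that one folds $e$ with $e'$ and the other absorbs $e$ at $v_j$. After the fold we may absorb the image of $e$. After the absorption, $e'$ is incident to $v_j$, and we may absorb it. Either way we get $D$ with $e$ and $e'$ contracted. In all other cases each move remains available after the other, and both orders give the same quotient of $D$.
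\end{proof}

\begin{lemma}\label{still}
Suppose that $[D]=1$ and that $D$ admits no fold. Then $[D']=1$ for every tree $D'$ obtained from $D$ by an absorption.
\end{lemma}

\begin{proof}
Suppose the absorption is made at $v_j$, and take this as base vertex. Then $\theta_D$ is an inner automorphism fixing $x_j$, so it is $\ad(x_j^m)$ for some $m$. Hence $g_i\in x_j^m\langle x_i\rangle$ for all $i$. As there is no fold, arcs in $D$ are labelled by reduced words. If $x_j^m=1$, no arc from $v_j$ to a marked vertex begins with a letter $x_j^{\pm1}$. Otherwise the arcs to the $v_i$ with $i\neq j$ all begin with the same letter, and so with the same edge. Thus $B$ is empty or contains every $i\neq j$, and $\chi_{B,x}$ is inner.
\end{proof}

\subsection{Filling a loop}

\begin{proposition}\label{upper}
The relations of length at most $4$ in $\mathcal{S}$ present $\POut(G)$, and the Dehn function of this presentation is at most exponential.
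\end{proposition}

\begin{proof}
Relations of length 3 express each $\chi_{B,x}$ in terms of the $\chi_{i,x}$. So it is enough to fill a word $s_1\cdots s_N$ in the $\chi_{i,x}$ that is trivial in $\POut(G)$.

Let $D_0$ be a single vertex. Given $D_{m-1}$, write $s_m=\chi_{i,x}$ with $x=x_j^{\pm1}$. Attach at $v_j$ a new path, labelled by $x$ followed by the word read along the arc from $v_j$ to $v_i$, and move the mark $v_i$ to its far end. Call the result $D_m$. Absorbing the first new edge and folding the others onto that arc takes $D_m$ back to $D_{m-1}$. Hence $[D_m]=s_1\cdots s_m$. By induction $D_m$ has fewer than $2^m$ edges.

We now have a sequence of moves from $D_N$ to a point. The classes of the trees in it run backwards around the given loop, with pauses. Form a second sequence by applying moves to $D_N$ until none is available, always folding when possible. Since $[D_N]=1$, Lemma~\ref{still} shows that every tree in the second sequence has trivial class.

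Place the two sequences along adjacent sides of a rectangular grid, and fill in the grid using Lemma~\ref{diamond}. The other two sides are constant, because both sequences end at trees that admit no move. Replace each tree by its class. Each square then gives a relation of length at most 4 in $\mathcal{S}$, and the boundary gives the original loop. There are fewer than $4^N$ squares.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cox}, and of Theorem~\ref{loop} for $n\geq4$]
Let $G$ be $F_n$ or $W_n$, with its $n$ cyclic factors. By Proposition~\ref{upper} and Lemma~\ref{retract}, the groups $\POut(G)$ and $\PAut(G)$ are finitely presented and have at most exponential Dehn function. For $n\geq5$, Theorem~\ref{general} gives the matching lower bound for $\POut(G)$.

For $n\geq 4$, apply Section 4 to $G*\Z/2$, with $B_1=\langle x_4\rangle$ and with $B_2$ the new factor. The automorphisms $\phi$ and $\alpha$ come from $\PAut(G)$. So does the outer class of $\beta$, which is the image of $\ad(u)\in\PAut(G)$. Proposition~\ref{lower} therefore gives the lower bound for $\PAut(G)$.

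By Section 2.1, the remaining groups in Theorem~\ref{cox} differ from these only by finite index and finite kernels. The last assertion follows because $\Aut(W_n)$ is virtually cyclic for $n\leq2$ and CAT(0) for $n=3$ \cite{PRW10}.
\end{proof}

\section{Three loops}

The group $\PSA_2$ is free of rank 2, so its Dehn function is linear. The group $\PSA_3$ contains $\Z^2$, so it is not hyperbolic and its Dehn function is at least quadratic \cite[III.H.2]{BH99}. Theorem~\ref{loop} now follows from the next result, whose proof occupies this section. As in \cite{BG10}, the aim is a linear bound on the lengths of corridors.

\begin{theorem}\label{quadratic}
The group $\PSA_3$ satisfies a quadratic isoperimetric inequality.
\end{theorem}

\subsection{Corridors}

Take indices modulo 3, and let $t_j=\chi_{j+1,x_j}$. McCool's defining relations for $\PSA_3$ are $[\chi_{i,x_l},\chi_{j,x_l}]=1$ and $[\chi_{i,x_j},\chi_{i,x_l}\chi_{j,x_l}]=1$, for $\{i,j,l\}=\{1,2,3\}$ \cite{McC86}. They become trivial once the inner automorphisms $\chi_{i,x_l}\chi_{j,x_l}$ are killed. So $\PSO_3$ is free on the $t_j$, and $\PSA_3=F_3\rtimes\langle t_1,t_2,t_3\rangle$. Introducing $t_j'=x_j^{-1}t_j$, we obtain a presentation with generators $x_j,t_j,t_j'$ and relations
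\[ x_jt_j'=t_j,\qquad t_j'x_j=t_j,\qquad [t_j,x_{j-1}]=1,\qquad [t_j',x_{j+1}]=1. \]

Fix a van Kampen diagram of minimal area with boundary of length $N$. It contains no cancelling pair of 2-cells. Call an edge labelled $t_j$ or $t_j'$ \emph{stable}. Each 2-cell has two stable edges, with the same index $j$, so the 2-cells are chained into \emph{corridors}. We count a stable edge that lies in no 2-cell as a corridor of length zero.

A corridor of index $j$ determines an immersed path in the graph whose vertices are $t_j$ and $t_j'$ and whose edges are the four relations above. The two triangles join the two vertices, and the two squares are loops. We read off either side of the corridor by contracting one of the two triangle edges, which is a homotopy equivalence onto the rose for $F_3$. Hence both sides are labelled by reduced words in the $x_i$. For the same reason no corridor is an annulus, since the label of its side would be a non-trivial element of $F_3$. So every corridor has both ends on the boundary, and there are at most $N/2$ corridors.

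Read the two sides of a corridor of index $j$ in the same direction, as
\begin{equation}\label{sides}
w=x_j^{m_0}y_1x_j^{m_1}\cdots y_qx_j^{m_q},\qquad w'=x_j^{m_0'}y_1x_j^{m_1'}\cdots y_qx_j^{m_q'}.
\end{equation}
Here the $y_i\in\{x_{j-1}^{\pm1},x_{j+1}^{\pm1}\}$ come from the squares, and exponents may be zero. The two kinds of triangle alternate, so $|m_i-m_i'|\leq1$ for all $i$. Say that the side towards which the stable edges point has \emph{type} $t_j$, and that the other has type $t_j^{-1}$. If $w$ has type $t$, then $w'$ equals $t(w)$ up to powers of $x_j$ at its two ends.

For each type, each $x_i$ occurs on the side of that type in exactly one relation. Therefore \emph{two corridor sides that share an edge have different types}, as otherwise there would be a cancelling pair.

\subsection{Gaps and charges}

Let $v$ be a reduced word and let $t=t_j^{\pm1}$. A \emph{$j$-gap} of $v$ is an occurrence of a subword $y\,x_j^m\,y'$, with $m\in\Z$, where one of $y,y'$ is $x_{j-1}^{\pm1}$ and the other is $x_{j+1}^{\pm1}$. Applying $t$ changes $|m|$ by $+1$ or $-1$, and we call this number the \emph{sign} of the gap. A gap with $m=0$ is positive. The other interior exponents of $x_j$ are not changed by $t$. The \emph{charge} $c_t(v)$ is the sum of the signs of the $j$-gaps of $v$. It is the same for $v^{-1}$.

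A sequence $v_1,\dots,v_s$ of non-overlapping subwords of $w$, listed from left to right, is \emph{$t$-admissible} if:
\begin{enumerate}[(i)]
\item every subword of each $v_i$ has charge at least $-1$;
\item $c_t(v_i)\geq2$ whenever $1<i<s$.
\end{enumerate}
Let $\mu_t(w)$ be the largest total length of a $t$-admissible sequence in $w$. Intersecting an admissible sequence with a subword of $w$, and discarding empty terms, gives an admissible sequence.

Our first lemma says that admissible sequences survive, almost intact, as long as we do not backtrack.

\begin{lemma}\label{cross}
Let $w$ and $w'$ be the sides of a corridor, where $w$ has type $t$. There is a sequence of subwords of $w'$, of total length at least $\mu_t(w)-6$, that is $\bar t$-admissible for every type $\bar t\neq t^{-1}$.
\end{lemma}

\begin{proof}
Let $t=t_j^{\pm1}$, and let $v_1,\dots,v_s$ realize $\mu_t(w)$. Form $v_i'$ from $v_i$ as follows. Keep the letters $y$ of \eqref{sides}, and replace each exponent between two of them by the corresponding exponent of $w'$. Shorten the initial and final powers of $x_j$ by one letter each, if they are not empty. If $v_i$ is a power of $x_j$, shorten it by one letter. Since each exponent in \eqref{sides} changes by at most 1, the $v_i'$ occur in order, without overlaps, in $w'$. Moreover
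\[ |v_i'|\geq|v_i|+c_t(v_i)-2. \]
So the first and last terms lose at most 3 letters each, and the others lose none.

It remains to compare the signs of $v=v_i$ for $t$ with those of $v'=v_i'$ for $\bar t$. If $\bar t=t$, the gaps correspond and a positive gap stays positive, so (i) and (ii) persist.

Otherwise $\bar t=t_k^{\pm1}$ with $k\neq j$. Let $l$ be the third index. Every $j$-gap and every $k$-gap contains exactly one letter $x_l^{\pm1}$, at one of its ends. A gap is thus specified by a \emph{position}, meaning the left or right side of such a letter. The positions of $v$ and $v'$ correspond. At each position, let $\epsilon$ be the sign of the $j$-gap of $v$ and $\epsilon'$ the sign of the $k$-gap of $v'$, with the value $0$ if there is no such gap. We claim that $\epsilon'\geq\epsilon$.

If $\epsilon=1$, the $j$-gap has non-zero exponent in $v'$. The letter $x_l^{\pm1}$ and the adjacent letter $x_j^{\pm1}$ then form a $k$-gap with exponent zero, so $\epsilon'=1$. If $\epsilon'=-1$, the $k$-gap has non-zero exponent. The letter $x_l^{\pm1}$ and the adjacent letter $x_k^{\pm1}$ then form a $j$-gap of $v'$ with exponent zero. This gap had exponent $\pm1$ in $v$, so $\epsilon=-1$. The claim follows.

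Conditions (i) and (ii) are lower bounds on sums of signs over intervals of positions, so they persist.
\end{proof}

The second lemma says that every part of a corridor survives in at least one of the two directions.

\begin{lemma}\label{cover}
If $w$ and $w'$ are the sides of a corridor, of types $t$ and $t^{-1}$, then
\[ |w|+|w'|\leq 4\big(\mu_t(w)+\mu_{t^{-1}}(w')\big). \]
\end{lemma}

\begin{proof}
The gaps of $w$ and $w'$ correspond, and have opposite signs. If there are none, then $w$ and $w'$ are themselves admissible. Otherwise list the signs of the gaps of $w$ in order, and call two adjacent equal signs a \emph{double}. Cut the list after each double for which the next double has the opposite sign. No double straddles a cut. The resulting blocks are alternately \emph{rising}, with no negative double, and \emph{falling}, with no positive double. (If there is no double, there is one block, which we call rising.)

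Any run of consecutive signs in a rising block has sum at least $-1$. A rising block that is neither first nor last begins with a plus and ends with two pluses, so its sum is at least 2. The same holds for falling blocks with the signs reversed.

For each block, let $v$ and $v'$ be the maximal subwords of $w$ and $w'$ whose gaps are exactly those of the block. The words $v$ cover $w$, and the words $v'$ cover $w'$. Consecutive rising blocks are separated by at least two gaps, so their words $v$ do not overlap. These words therefore form a $t$-admissible sequence. Likewise, the words $v'$ of the falling blocks form a $t^{-1}$-admissible sequence.

For any block, $v$ and $v'$ contain the same letters $y$, say $d\geq2$ of them, together with the $d+1$ full powers of $x_j$ around these letters. Their lengths differ by at most $d+1$, so $|v|+|v'|\leq4\min(|v|,|v'|)$. Summing over the blocks proves the lemma.
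\end{proof}

\subsection{Counting cells}

\begin{proof}[Proof of Theorem~\ref{quadratic}]
Remove the open 2-cells and open stable edges from the diagram. Each component of what remains is a tree, since an embedded circuit would enclose an annular corridor. Each corridor side is an embedded arc in one of these trees, because its label is reduced. Each corridor separates the diagram.

For a side $\sigma$ of a corridor, with label $w$ and type $t$, put $\mu(\sigma)=\mu_t(w)$. Let $N(\sigma)$ be the length of the part of the boundary that consists of the two ends of the corridor and everything beyond its other side $\sigma'$. We show by induction on $N(\sigma)$ that
\[ \mu(\sigma)\leq3N(\sigma). \]

Let $\sigma_1,\dots,\sigma_p$ be the other corridor sides in the tree containing $\sigma'$, and let $b$ be the number of times the boundary of the diagram runs along an edge of this tree. Then
\[ N(\sigma)=2+b+\sum_iN(\sigma_i). \]
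Every edge of $\sigma'$ lies on the boundary or on some $\sigma_i$. If $\sigma_i$ shares an edge with $\sigma'$, then its type is not $t^{-1}$, and $\sigma'\cap\sigma_i$ is an arc. Intersecting the sequence of Lemma~\ref{cross} with this arc gives a sequence in $\sigma_i$ that is admissible for the type of $\sigma_i$. Hence
\[ \mu(\sigma)\leq6+b+\sum_i\mu(\sigma_i)\leq 6+b+3\sum_iN(\sigma_i)\leq3N(\sigma). \]

The two sides of a corridor satisfy $N(\sigma)+N(\sigma')=N+2$. Every 2-cell contributes a letter to at least one side, so by Lemma~\ref{cover} the corridor has at most $12(N+2)$ cells. There are at most $N/2$ corridors, and so the diagram has area at most $6N(N+2)$.
\end{proof}

The arguments above leave one case open in each of the outer families. The groups $\PSO_4$ and $\Out(W_4)$ have room for only one wedge point on a block with three factors, so Section 4 does not apply to them. Nor does the present section, which relies on the description of $\PSA_3$ as a free-by-free group.

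\begin{question}
What are the Dehn functions of $\PSO_4$ and of $\Out(W_4)$? The second is also the Dehn function of $\HOut(F_3)$ and of $\pia_3$.
\end{question}

\end{document}
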